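\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\htop}{{\rm h}_{\rm top}}
\newcommand{\halg}{{\rm h}_{\rm alg}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Qb}{{\mathbb Q}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Tb}{{\mathbb T}}
\newcommand{\Zb}{{\mathbb Z}}

\allowdisplaybreaks

\begin{document}

\title{Garden of Eden and entropy expansiveness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Garden of Eden theorem for algebraic actions of amenable groups that need not be expansive. If the action is entropy-expansive and its $p$-homoclinic group is dense for some $1\le p\le 2$, then a continuous equivariant self-map is surjective if and only if it is injective on every $p$-homoclinic class. The range of $p$ is optimal, and entropy expansiveness cannot be weakened to finite entropy. As an application, a harmonic model over an infinite amenable group has the Moore-Myhill property if and only if the group is not virtually cyclic.
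\end{abstract}

\maketitle

\section{Introduction}

Let a countably infinite group $\Gamma$ act continuously on a compact metric space $(X,\rho)$. Two points $x,y$ are \emph{homoclinic} if $\rho(sx,sy)\to0$ as $s\to\infty$, and a map defined on $X$ is \emph{pre-injective} if it never identifies two distinct homoclinic points \cite{Gromov}. The action has the \emph{Moore property} if its surjective continuous equivariant self-maps are pre-injective, the \emph{Myhill property} if the pre-injective ones are surjective, and the \emph{Moore-Myhill property} if both hold. The classical Garden of Eden theorem gives the Moore-Myhill property for full shifts over $\Zb^d$ \cite{Moore,Myhill}. It extends to all amenable groups \cite{CMS}, and to no others \cite{Bar10,Bar19}.

An \emph{algebraic action} is an action on a compact metrizable abelian group by automorphisms. For amenable $\Gamma$, Li proved that expansive algebraic actions with weak specification have the Moore-Myhill property, and that completely positive entropy (CPE) suffices for the Moore half \cite[Theorems 1.2 and 1.3]{Li19}. Doucha extended the first result to expansive actions with weak specification and the strong topological Markov property \cite{Doucha}, and Huang has obtained proximal versions of the Myhill half for $m$-expansive actions \cite{Huang}. For nonexpansive algebraic actions, Ceccherini-Silberstein, Coornaert and Li proved Garden of Eden theorems for certain principal actions of abelian groups on connected groups, by showing that all equivariant maps are affine \cite{CCL19}. They also proved that CPE and finite entropy imply \emph{surjunctivity}, that is, injective continuous equivariant self-maps are surjective \cite{CCL24}.

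In this paper we remove expansiveness from Li's theorems on algebraic actions, for all amenable groups and with no connectedness assumption. Let $\Gamma\curvearrowright X$ be an algebraic action. Write $|t|$ for the distance from $t\in\Tb=\Rb/\Zb$ to $0$. For $1\le p<\infty$, the \emph{$p$-homoclinic group} of Chung and Li \cite{CL} is
$$\Delta^p(X)=\Big\{x\in X:\ \sum_{s\in\Gamma}|\varphi(sx)|^p<\infty\text{ for all }\varphi\in\widehat X\Big\}.$$
It increases with $p$ and lies in the group $\Delta(X)$ of points homoclinic to $0$. As in \cite{CCL19}, a map is \emph{$p$-pre-injective} if it is injective on each coset of $\Delta^p(X)$, and the \emph{$p$-Moore} and \emph{$p$-Myhill properties} are defined accordingly. For amenable $\Gamma$, the action is \emph{entropy-expansive}, or \emph{$h$-expansive} \cite{Bowen}, if for some $\kappa>0$ the closed invariant set
$$B_\kappa(X)=\Big\{x\in X:\ \sup_{s\in\Gamma}\rho(sx,0)\le\kappa\Big\}$$
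has topological entropy zero. Expansiveness asks that this set be $\{0\}$.

\begin{theorem}\label{T-main}
Let $\Gamma\curvearrowright X$ be an $h$-expansive algebraic action of a countably infinite amenable group. Let $1\le p\le2$, and suppose that $\Delta^p(X)$ is dense in $X$. For a continuous equivariant map $T:X\to X$ the following are equivalent:
\begin{enumerate}
\item $T$ is surjective;
\item $T$ preserves the Haar measure;
\item $T$ is $2$-pre-injective;
\item $T$ is $p$-pre-injective;
\item $T$ is injective on $\Delta^p(X)$.
\end{enumerate}
In particular, the action has the Myhill property.
\end{theorem}

\begin{theorem}\label{T-Moore1}
Every $h$-expansive algebraic action of a countably infinite amenable group with CPE with respect to the Haar measure has the $2$-Moore property.
\end{theorem}

For an expansive algebraic action one has $\Delta^1(X)=\Delta(X)$, and weak specification makes this group dense \cite[Theorems 5.6 and 6.3]{CL}. Thus Theorems~\ref{T-main} and \ref{T-Moore1} contain \cite[Theorems 1.3 and 1.2]{Li19}, which are trivial for finite groups. Every algebraic action with finitely presented dual and finite entropy is $h$-expansive (Lemma~\ref{L-fp}). This covers the principal action $X_f=\widehat{\Zb\Gamma/\Zb\Gamma f}$ of any $f\in\Zb\Gamma$ that is not a zero divisor.

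An element $f\in\Zb\Gamma$ is \emph{well-balanced} if $\sum_sf_s=0$, $f_s=f_{s^{-1}}\le0$ for $s\ne e$, and the support of $f$ generates $\Gamma$. Then $X_f$ is called a \emph{harmonic model}. These actions are never expansive, and for them we obtain the Garden of Eden theorem with the usual homoclinic relation.

\begin{theorem}\label{T-harmonic}
A harmonic model over an infinite amenable group $\Gamma$ has the Moore-Myhill property if and only if $\Gamma$ is not virtually cyclic.
\end{theorem}

The ``if'' part was proved in \cite[Corollary 1.4]{CCL19} when $X_f$ is connected and $\Gamma$ is abelian and not virtually $\Zb^2$. Some harmonic models over $\Zb^2$ are covered by \cite[Theorem 1.5]{CCL19}. We do not decide whether Theorem~\ref{T-harmonic} extends from well-balanced $f$ to all the weakly expansive $f$ of \cite{CCL19}.

One would like to have Theorem~\ref{T-main} for the usual homoclinic relation, and with finite entropy in place of $h$-expansiveness. Both strengthenings are false. Write $m(f)$ for the logarithmic Mahler measure of a polynomial $f$.

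\begin{theorem}\label{T-sharp}
The following hold.
\begin{enumerate}
\item For each $p>2$ and a suitable $d$, there is an $h$-expansive principal action of $\Zb^d$ with dense $\Delta^1$ that fails the $p$-Moore property, and hence the Moore property. There is also an $h$-expansive algebraic action of $\Zb^d$ with dense $\Delta^p$ that is not surjunctive, and hence fails the $p$-Myhill property.
\item The lamplighter group has an algebraic action with finite entropy, weak specification and dense $\Delta^1=\Delta$ that has neither the Moore nor the Myhill property.
\item An algebraic action of $\Zb^d$ with finitely generated dual has both the $1$-Moore and the $1$-Myhill property if and only if it has finite entropy and dense $\Delta^1$.
\item All algebraic actions of $\Zb$ with finite entropy and dense $\Delta^1$ have the Myhill property if and only if $\inf m(f)>0$, where $f$ runs over the nonconstant integer polynomials with no root of modulus $0$ or $1$.
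\end{enumerate}
\end{theorem}

The condition in (4) is Lehmer's conjecture for this class of polynomials. Note also that density cannot be replaced by CPE in Theorem~\ref{T-main}. A nonhyperbolic ergodic toral automorphism may have $\Delta(X)=\{0\}$ \cite[Example 3.4]{LS}, and then the zero map is pre-injective.

The proofs in \cite{Li19} use expansiveness to conclude that two points with close orbits are equal. Our substitute is Theorem~\ref{T-local}: for $w\in\Delta^2(X)$, the difference $T(x+w)-T(x)$ is locally constant in $x$. To prove it we scatter translates of $w$ at a small density $q$. A failure of local constancy then creates entropy of order $q\log(1/q)$, which $h$-expansiveness forbids. Random sums of square summable homoclinic points were used by Hayes \cite{Hayes} to prove CPE, and we take this tool from him. After this step we follow the plan of \cite{Li19}, with an entropy gap for the Myhill half and uniqueness of the measure of maximal entropy for the Moore half.

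Section~\ref{S-prelim} collects the background, and Section~\ref{S-local} proves local constancy. The Myhill and Moore halves occupy Sections~\ref{S-Myhill} and \ref{S-Moore}. Theorem~\ref{T-harmonic} is proved in Section~\ref{S-harmonic} and Theorem~\ref{T-sharp} in Section~\ref{S-sharp}.

\section{Preliminaries}\label{S-prelim}

From now on $\Gamma$ is a countably infinite amenable group with identity $e$ and left F{\o}lner sequence $\{F_n\}$. Let $K\ni e$ be a finite symmetric subset of $\Gamma$. A set $A\subseteq\Gamma$ is \emph{$K$-separated} if $st^{-1}\notin K$ for all distinct $s,t\in A$. Greedy colouring partitions $\Gamma$ into at most $|K|$ such sets.

\subsection{Algebraic actions}

The letters $X$ and $Y$ denote algebraic actions of $\Gamma$, with normalized Haar measures $\mu_X$ and $\mu_Y$. On each we fix a compatible translation-invariant metric $\rho$, and put
$$|x|=\rho(x,0),\qquad \|x\|=\sup_{s\in\Gamma}|sx|.$$
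Continuous equivariant homomorphisms map $\Delta^p$ into $\Delta^p$.

Products of real functions on $\Gamma$ are convolutions, and $v^*_s=v_{s^{-1}}$. Let $\pi:\ell^\infty(\Gamma)^k\to(\Tb^k)^\Gamma$ be reduction modulo $\Zb$. The group acts on $(\Tb^k)^\Gamma$ by $(sx)_t=x_{ts}$, so that $s\pi(v)=\pi(vs^{-1})$. Up to isomorphism, the algebraic actions with finitely presented dual are the groups
$$X_A=\{\pi(v):\ Av\text{ is integer-valued}\},\qquad A\in M_{n\times k}(\Zb\Gamma).$$
A point of $X_A$ is in $\Delta^p(X_A)$, respectively $\Delta(X_A)$, exactly when it has a lift $v$ in $\ell^p(\Gamma)^k$, respectively $c_0(\Gamma)^k$. In that case $Av\in(\Zb\Gamma)^n$. For $f\in\Zb\Gamma$, the characters of $X_f$ are the maps $\pi(v)\mapsto(hv)_e+\Zb$ with $h\in\Zb\Gamma$, and such a character is trivial exactly when $h\in\Zb\Gamma f$.

\subsection{Entropy}

See \cite{KL} for the entropy of amenable group actions. We use the equality $\htop(X)=h_{\mu_X}(X)$ \cite[Theorem 2.2]{Den}, and the addition formula $\htop(X)=\htop(N)+\htop(X/N)$ for closed invariant subgroups $N$ \cite[Corollary 6.3]{Li12}. For a partition $\cP$ we write $\cP(x)$ for the atom containing $x$, and $\cP^F=\bigvee_{s\in F}s^{-1}\cP$.

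Let $H$ and $I$ denote Shannon entropy and mutual information, and let $\eta(r)=-r\log r-(1-r)\log(1-r)$. Besides the chain rule and the data processing inequality, we need three standard facts \cite{CT}.
\begin{enumerate}
\item[(I1)] If $a_1,\dots,a_m$ are independent, then $I((a_1,\dots,a_m);y)\ge\sum_iI(a_i;y)$.
\item[(I2)] (Pinsker) Let $a$ equal $1$ with probability $q$ and $0$ otherwise. If the conditional probabilities of an event $G$ given $a=0$ and given $a=1$ differ by at least $\gamma$, then $I(a;1_G)\ge2q(1-q)\gamma^2$.
\item[(I3)] (Fano) If $a$ takes at most $m$ values and equals a given function of $b$ with probability $1-r$, then $H(a\mid b)\le\eta(r)+r\log m\le(2+\log m)\sqrt r$.
\end{enumerate}

\subsection{Entropy expansiveness}

For $\Gamma=\Zb$ the next lemma is due to Bowen \cite{Bowen}.

\begin{lemma}\label{L-Bowen}
Suppose that $\htop(B_\kappa(Y))=0$. Let $\cP$ be a finite Borel partition of $Y$ whose atoms have diameter at most $\kappa$. Then $h_\nu(Y)\le H_\nu(\cP)$ for every invariant Borel probability measure $\nu$. In particular $\htop(Y)<\infty$.
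\end{lemma}
\begin{proof}
Let $\cQ$ be a finite Borel partition, and let $E,K,F\subseteq\Gamma$ be nonempty and finite. Each element of $F$ lies in exactly $|E|$ of the sets $Et$ with $t\in E^{-1}F$. By Shearer's inequality,
$$H_\nu(\cQ^F)\le|KE^{-1}F|\,H_\nu(\cP)+\frac{|E^{-1}F|}{|E|}H_\nu(\cQ^E\mid\cP^K).$$
Taking $F=F_n$ with $n\to\infty$, and then $K\uparrow\Gamma$, we get
\begin{equation}\label{E-Shearer}
h_\nu(\cQ)\le H_\nu(\cP)+|E|^{-1}H_\nu(\cQ^E\mid\cP^\Gamma).
\end{equation}

Let $(y,y')$ be distributed according to the relatively independent self-joining of $\nu$ over $\cP^\Gamma$. Then $y'-y\in B_\kappa(Y)$ almost surely, and $H_\nu(\cQ^E\mid\cP^\Gamma)=H(\cQ^E(y')\mid y)$. Fix $0<\theta<1/2$. Choose compact sets $C_Q\subseteq Q$, for $Q\in\cQ$, of total measure at least $1-\theta$, and choose $r>0$ so that they are more than $2r$ apart. Let $S_E$ be a smallest set containing, for each $z\in B_\kappa(Y)$, a point $b$ with $\max_{s\in E}\rho(sz,sb)<r$. Choose such a point $b$ measurably for $z=y'-y$.

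If $s\in E$ and $sy'\in C_Q$, then $Q$ is the only atom with $\rho(sy+sb,C_Q)<r$. Hence (I3) gives
$$H(\cQ^E(y')\mid y)\le\log|S_E|+|E|\big(\eta(\theta)+\theta\log|\cQ|\big).$$
By hypothesis $\log|S_{F_n}|=o(|F_n|)$. Take $E=F_n$ in \eqref{E-Shearer}, and let $n\to\infty$ and then $\theta\to0$. The last assertion follows from the variational principle.
\end{proof}

The equivalence of (1) and (2) below is known; see \cite[Section 4]{CL}.

\begin{lemma}\label{L-fp}
For $A\in M_{n\times k}(\Zb\Gamma)$ the following are equivalent:
\begin{enumerate}
\item $\htop(X_A)<\infty$;
\item $Av=0$ has no nonzero finitely supported real solution;
\item $X_A$ is $h$-expansive.
\end{enumerate}
\end{lemma}
\begin{proof}
(1)$\Rightarrow$(2). Suppose that $v$ is such a solution, with support $S$. If $D$ is a finite $S^{-1}S$-separated set, then the translates $vt$, $t\in D$, have disjoint supports, and $\pi(\sum_{t\in D}c_tvt)\in X_A$ for all real $c_t$. Hence $\htop(X_A)\ge|S^{-1}S|^{-1}\log m$ for every $m\in\Nb$.

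(2)$\Rightarrow$(3). If $\varepsilon$ and then $\kappa$ are small enough, $B_\kappa(X_A)$ lies in the image under $\pi$ of
$$V=\{v\in([-\varepsilon,\varepsilon]^k)^\Gamma:\ Av=0\}.$$
Let $S\ni e$ be a finite symmetric set containing the support of $A$, and let $F$ be finite. If $Av=0$ and $v$ vanishes on $S^2F\setminus F$, then the truncation of $v$ to $F$ is again a solution, so it is zero. Thus the restrictions to $F$ of all solutions form a space of dimension at most $k|S^2F\setminus F|$. It follows that $V|_F$ is covered by $(1+2\varepsilon/r)^{k|S^2F\setminus F|}$ balls of radius $r$ in the supremum norm. Applying this to the F{\o}lner sequences $\{KF_n\}$, with $K$ finite, we see that $V$ has entropy zero.

(3)$\Rightarrow$(1) is contained in Lemma~\ref{L-Bowen}.
\end{proof}

\subsection{Random sums}

The following is a quantitative form of a construction in \cite{Hayes}. For a function $\beta$ on $\Gamma$ and $L\subseteq\Gamma$, write $\beta(L)=\sum_{s\in L}\beta(s)$.

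\begin{lemma}\label{L-random}
Let $E\subseteq\Delta^2(X)$ be finite and let $\delta>0$. There is a summable function $\beta:\Gamma\to(0,\infty)$ with the following property. Let $\xi_s$, $s\in\Gamma$, be independent $E$-valued random variables such that $\xi_s$ and $-\xi_s$ have the same law and $\Pr(\xi_s\ne0)\le q$. Then for every $L\subseteq\Gamma$ the series $\sum_{s\in L}s^{-1}\xi_s$ converges unconditionally in probability, and
$$\Pr\Big(\Big|\sum_{s\in L}s^{-1}\xi_s\Big|>\delta\Big)\le\min\big(q\beta(L),\,3\beta(L)^2\big).$$
\end{lemma}
\begin{proof}
Choose $\varphi_1,\dots,\varphi_m\in\widehat X$ and $\delta'>0$ such that $\max_i|\varphi_i(x)|<\delta'$ implies $|x|\le\delta$. Put $\beta_i(s)=\max_{w\in E}|\varphi_i(s^{-1}w)/\delta'|^2$, and take a positive summable $\beta\ge\sum_i\beta_i$.

Let $L$ be finite. By symmetry, $\varphi_i(\sum_{s\in L}s^{-1}\xi_s)$ has the same law as the reduction modulo $\Zb$ of $R_i=\sum_{s\in L}\pm|\varphi_i(s^{-1}\xi_s)|$, with independent fair signs. The second moment of $R_i/\delta'$ is at most $q\beta_i(L)$, and its fourth moment is at most $3\beta_i(L)^2$. Markov's inequality gives the estimate. Since $\delta$ is arbitrary, the estimate yields the Cauchy criterion in probability, and it passes to infinite $L$.
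\end{proof}

By \emph{$q$-sparse signs} we mean independent variables $\varepsilon=(\varepsilon_s)_{s\in\Gamma}$ taking each of the values $\pm1$ with probability $q/2$, and the value $0$ otherwise. The group acts on them by $(t\varepsilon)_s=\varepsilon_{st}$.

\section{Local constancy}\label{S-local}

Throughout this section $Y$ is $h$-expansive, and $\kappa>0$ satisfies $\htop(B_\kappa(Y))=0$.

\begin{proposition}\label{P-key}
Let $\Gamma$ act continuously on a compact metrizable space $Z$, preserving a Borel probability measure $\lambda$. Let $\Phi:Z\times X\to Y$ be continuous and equivariant, with $\Phi(z,0)=0$ for all $z$. Let $w\in\Delta^2(X)$, and set
$$U=\{z\in Z:\ \|\Phi(z,w)\|\le\kappa/4\text{ and }\|\Phi(z,-w)\|\le\kappa/4\}.$$
Then $\Phi(z,w)=0$ for $\lambda$-almost every $z\in U$.
\end{proposition}
\begin{proof}
Suppose not. Then for some $\theta,c>0$ the set $U'=\{z\in U:|\Phi(z,w)|>2\theta\}$ has measure $4c$. Choose $\delta>0$ such that $\rho(u,u')\le\delta$ implies
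$$\rho(\Phi(z,u),\Phi(z,u'))<\min(\theta,\kappa/4)\quad\text{for all }z.$$
Let $\beta$ be given by Lemma~\ref{L-random} for $\{0,w,-w\}$ and $\delta$.

Let $z$ have law $\lambda$, and let $\varepsilon$ be $q$-sparse signs independent of $z$. For $L\subseteq\Gamma$ put
$$u_L=\sum_{s\in L}\varepsilon_s1_U(sz)\,s^{-1}w,\qquad y=\Phi(z,u_\Gamma).$$
Lemma~\ref{L-random} applies conditionally on $z$, so $u_L$ is defined and $\Pr(|u_L|>\delta\mid z)\le q\beta(L)$. Since the convergence is unconditional, $u_\Gamma$ and $y$ are equivariant functions of $(z,\varepsilon)$. Hence the law $\nu_q$ of $y$ is invariant. We estimate its entropy in two ways as $q\to0$.

\emph{Upper bound.} Let $K\subseteq\Gamma$ be finite. Outside an event of probability at most $|K|^2q^2$, at most one $\varepsilon_s$ with $s\in K$ is nonzero. Then either $u_K=0$, or $u_K=\pm s^{-1}w$ with $sz\in U$. In the second case $\Phi(z,u_K)=s^{-1}\Phi(sz,\pm w)$, so in both cases $|\Phi(z,u_K)|\le\kappa/4$. If also $|u_{\Gamma\setminus K}|\le\delta$, then $|y|\le\kappa/2$. Therefore
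$$\Pr(|y|>\kappa/2)\le|K|^2q^2+q\beta(\Gamma\setminus K).$$
As $K$ is arbitrary, this probability is $o(q)$. Fix a partition $\cP$ as in Lemma~\ref{L-Bowen} having the closed $\kappa/2$-ball about $0$ as an atom. By that lemma and (I3),
\begin{equation}\label{E-upper}
h_{\nu_q}(Y)\le H_{\nu_q}(\cP)=o\big(q\log(1/q)\big).
\end{equation}

\emph{Lower bound.} Let $G=\{y'\in Y:|y'|>\theta\}$. By (I1) and stationarity,
$$H\big((1_G(sy))_{s\in F}\big)\ge\sum_{s\in F}I(\varepsilon_s;1_G(sy))=|F|\,I(\varepsilon_e;1_G(y))$$
for every finite $F$. Hence $h_{\nu_q}(Y)\ge I(\varepsilon_e;1_G(y))$. Put
$$a=\Pr(\varepsilon_e=1,\ y\in G),\qquad b=\Pr(\varepsilon_e=1)\Pr(y\in G).$$
If $y\in G$ then $|u_\Gamma|>\delta$, so $b\le\beta(\Gamma)q^2$. If $\varepsilon_e=1$, $z\in U'$ and $|u_{\Gamma\setminus\{e\}}|\le\delta$, then $y\in G$. So for small $q$,
$$q\ge a\ge\frac q2\cdot4c\,(1-q\beta(\Gamma))\ge cq.$$
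Mutual information is the relative entropy of the joint law with respect to the product of the marginals. Data processing therefore gives, for small $q$,
$$I(\varepsilon_e;1_G(y))\ge a\log\frac ab+(1-a)\log\frac{1-a}{1-b}\ge cq\log\frac{c}{\beta(\Gamma)q}-q.$$
This contradicts \eqref{E-upper}.
\end{proof}

Taking $Z$ to be a point, $X=Y$ and $\Phi(z,u)=u$, we get

\begin{corollary}\label{C-discrete}
Every nonzero $w\in\Delta^2(Y)$ satisfies $\|w\|>\kappa/4$.
\end{corollary}

For $T:X\to Y$ and $w\in X$, write $\partial_wT(x)=T(x+w)-T(x)$. When $T$ is equivariant, one has $s\,\partial_wT(x)=\partial_{sw}T(sx)$.

\begin{theorem}\label{T-local}
Let $T:X\to Y$ be continuous and equivariant, and let $w\in\Delta^2(X)$. Then $\partial_wT$ is constant on the cosets of some open subgroup of $X$. In particular, it takes finitely many values.
\end{theorem}
\begin{proof}
Equip $Z=X\times X$ with its Haar measure, and set
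$$\Phi((x,v),u)=T(x+u+v)-T(x+u)-T(x+v)+T(x).$$
By uniform continuity there is $\delta>0$ such that $|\Phi((x,v),u)|\le\kappa/4$ whenever $|u|<\delta$ or $|v|<\delta$. The set $K=\{s:|sw|\ge\delta\}$ is finite, so
$$O=\{v\in X:\ |sv|<\delta\text{ for all }s\in K\}$$
is an open neighborhood of $0$. For $v\in O$ and each $s\in\Gamma$, one of $|sv|$ and $|sw|$ is less than $\delta$. Hence $X\times O$ lies in the set $U$ of Proposition~\ref{P-key}. Thus $\Phi((x,v),w)=0$ almost everywhere on $X\times O$, and by continuity everywhere on it. This says that $\partial_wT(x+v)=\partial_wT(x)$ for all $x\in X$ and $v\in O$. The subgroup generated by $O$ is as required.
\end{proof}

If $X$ is connected and $\Delta^2(X)$ is dense, Theorem~\ref{T-local} says that $T$ is affine. Rigidity results of this kind were proved before in \cite{BW,CCL19}. In general $T$ is far from affine, but it respects the $p$-homoclinic groups.

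\begin{lemma}\label{L-preserve}
Let $T:X\to Y$ be continuous and equivariant with $T(0)=0$, and let $1\le p\le2$. Then $T(\Delta^p(X))\subseteq\Delta^p(Y)$.
\end{lemma}
\begin{proof}
Let $w\in\Delta^p(X)$ and $w'=Tw$. By Theorem~\ref{T-local}, $\partial_wT=w'$ on an open subgroup $W$. Choose a finite symmetric $K\ni e$ with $sw\in W$ for $s\notin K$. If $sx\in W$, then $T(x+s^{-1}w)=Tx+s^{-1}w'$. By induction,
\begin{equation}\label{E-additive}
T\Big(\sum_{s\in A}s^{-1}w\Big)=\sum_{s\in A}s^{-1}w'
\end{equation}
for every finite $K$-separated set $A$.

Fix $\psi\in\widehat Y$. Choose $\varphi_1,\dots,\varphi_m\in\widehat X$ and $\delta>0$ such that $\sum_i|\varphi_i(x)|\le\delta$ implies $|\psi(Tx)|<1/4$. Put $a_s=\sum_i|\varphi_i(s^{-1}w)|$, and let $b_s\in[-1/2,1/2)$ represent $\psi(s^{-1}w')$. Then $a\in\ell^p(\Gamma)$, and $b\in c_0(\Gamma)$ by continuity of $T$. Let
$$L=\{s\in\Gamma:\ |b_s|\le1/4\text{ and }a_s\le2\delta|b_s|\}.$$
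Split $L$ into finitely many $K$-separated pieces, on each of which $b$ has constant sign. Suppose that $\sum|b_s|>1/4$ on some piece. Then this piece has a finite subset $A$ with $1/4\le|\sum_{s\in A}b_s|\le1/2$. It follows that $\sum_{s\in A}a_s\le\delta$, and \eqref{E-additive} contradicts the choice of $\delta$. So $b$ is summable on $L$. Outside $L$ we have $|b_s|<a_s/(2\delta)$ with finitely many exceptions. Thus $b\in\ell^p(\Gamma)$.
\end{proof}

\section{Myhill property}\label{S-Myhill}

For finite sets $E\subseteq X$ and $F\subseteq\Gamma$, write $E_F$ for the sumset $\sum_{s\in F}s^{-1}E$. The \emph{algebraic entropy} \cite{Peters} of an invariant subgroup $N\subseteq X$ is
$$\halg(N)=\sup_{E}\ \limsup_{n\to\infty}\frac{\log|E_{F_n}|}{|F_n|},$$
where $E$ runs over the nonempty finite subsets of $N$. We measure the size of an action by the algebraic entropy of its $p$-homoclinic group. Under finite presentation hypotheses this quantity was compared with topological entropy in \cite{CL}. We need only its finiteness.

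\begin{proposition}\label{P-finite}
If $Y$ is $h$-expansive, then $\halg(\Delta^2(Y))<\infty$.
\end{proposition}
\begin{proof}
Take $\kappa$ with $\htop(B_\kappa(Y))=0$. Let $\cP$ be a finite Borel partition into sets of diameter at most $\kappa/4$, one of which is the closed $\kappa/8$-ball about $0$. By Corollary~\ref{C-discrete}, a point $y\in\Delta^2(Y)$ is determined by $(\cP(ty))_{t\in\Gamma}$.

Fix a nonempty finite $E\subseteq\Delta^2(Y)$. Iterated sumsets in an abelian group grow polynomially, so there is a finite symmetric set $B\subseteq\Delta^2(Y)$ containing $0$ with $|B+E|\le2|B|$. Let $F$ be finite, and put $\sigma(\xi)=\sum_{s\in F}s^{-1}\xi_s$ for $\xi\in Y^F$. Let $\xi$ be uniform on $B^F$. Let $\zeta$ be a random element of $E^F$, independent of $\xi$, such that $\sigma(\zeta)$ is uniform on $E_F$. Then
\begin{align*}
\log|E_F|\le H(\sigma(\zeta+\xi))&=H(\sigma(\xi))+I(\zeta;\sigma(\zeta+\xi))\\
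&\le H(\sigma(\xi))+I(\zeta;\zeta+\xi)\\
&=H(\sigma(\xi))+H(\zeta+\xi)-H(\xi)\\
&\le H(\sigma(\xi))+|F|\log2.
\end{align*}

Let $\beta$ be given by Lemma~\ref{L-random} for $B$ and $\kappa/8$. Since $t\sigma(\xi)=\sum_{s\in F}(st^{-1})^{-1}\xi_s$, we have $\Pr(|t\sigma(\xi)|>\kappa/8)\le3\beta(Ft^{-1})^2$. By (I3) we get $H(\cP(t\sigma(\xi)))\le C\beta(Ft^{-1})$, where $C=2(2+\log|\cP|)$. Therefore
\begin{align*}
H(\sigma(\xi))&\le|F|\log|\cP|+C\sum_{t\notin F}\beta(Ft^{-1})\\
&=|F|\log|\cP|+C\sum_{g\in\Gamma}\beta(g)\,|g^{-1}F\setminus F|.
\end{align*}
For $F=F_n$ the last sum is $o(|F_n|)$, by dominated convergence. Hence $\halg(\Delta^2(Y))\le\log(2|\cP|)$.
\end{proof}

The next proposition plays the role of \cite[Proposition 3.1]{Li19}.

\begin{proposition}\label{P-gap}
Let $N\subseteq\Delta^2(Y)$ be a dense subgroup of $Y$, and let $Z\ne Y$ be a nonempty closed invariant subset. There are a finite set $E\subseteq N$ and $c>0$ such that
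$$|S+E_F|\ge e^{c|F|}|S|$$
for all nonempty finite sets $S\subseteq Z$ and $F\subseteq\Gamma$.
\end{proposition}
\begin{proof}
Take $y_0\notin Z$ and put $r=\rho(y_0,Z)/4$. Choose a finite symmetric $D\subseteq N$ meeting every open ball of radius $r$, and set $E=D\cup\{0\}$. Let $\beta$ be given by Lemma~\ref{L-random} for $E$ and $r$. Fix $0<q<1$ with $q\beta(\Gamma)\le1/(4|D|)$.

Take independent random variables $z$, $d_s$ and $a_s$, for $s\in F$. Here $z$ is uniform on $S$, each $d_s$ is uniform on $D$, and each $a_s$ is $1$ with probability $q$ and $0$ otherwise. Put
$$y=z+\sum_{s\in F}a_s\,s^{-1}d_s\in S+E_F.$$
For $s\in F$ we have $sy=sz+a_sd_s+R_s$, where $R_s$ is independent of $(z,a_s,d_s)$ and $\Pr(|R_s|>r)\le1/(4|D|)$.

Consider the event $\rho(sy,y_0)\le2r$. Given $a_s=0$, it forces $|R_s|>r$ because $sz\in Z$, so its probability is at most $1/(4|D|)$. Given $a_s=1$, it occurs as soon as $\rho(sz+d_s,y_0)<r$ and $|R_s|\le r$, so its probability is at least $3/(4|D|)$. By (I2),
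$$I(a_s;y)\ge c:=\frac{q(1-q)}{2|D|^2}.$$
Writing $a=(a_s)$ and $d=(d_s)$, we conclude from (I1) that
$$\log|S+E_F|\ge H(y)\ge I(a;y)+H(y\mid a,d)\ge c|F|+\log|S|.\qedhere$$
\end{proof}

\begin{theorem}\label{T-Myhill}
Let $1\le p\le2$. Suppose that $\Delta^p(X)$ and $\Delta^p(Y)$ are dense, that $Y$ is $h$-expansive, and that $\halg(\Delta^p(X))\ge\halg(\Delta^p(Y))$. Then every continuous equivariant map $T:X\to Y$ that is injective on $\Delta^p(X)$ is surjective.
\end{theorem}
\begin{proof}
Subtracting the fixed point $T(0)$, we may assume that $T(0)=0$. Suppose that $Z=T(X)\ne Y$. Take $E\subseteq\Delta^p(Y)$ and $c>0$ from Proposition~\ref{P-gap}.

Let $D\subseteq\Delta^p(X)$ be nonempty and finite, and put
$$D'=\{\partial_wT(x):\ w\in D,\ x\in X\}.$$
By Theorem~\ref{T-local} this set is finite, and by density each of its elements is attained at some $x\in\Delta^p(X)$. Lemma~\ref{L-preserve} then gives $D'\subseteq\Delta^p(Y)$. Since $T(x+s^{-1}w)-T(x)=s^{-1}\partial_wT(sx)$, telescoping gives $T(D_F)\subseteq D'_F$ for every finite $F$. As $T$ is injective on $D_F$,
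$$e^{c|F|}|D_F|=e^{c|F|}|T(D_F)|\le|T(D_F)+E_F|\le|(D'+E)_F|.$$
The constant $c$ does not depend on $D$. Hence $\halg(\Delta^p(X))+c\le\halg(\Delta^p(Y))$. The right side is finite by Proposition~\ref{P-finite}, so this contradicts the hypothesis.
\end{proof}

\section{Moore property}\label{S-Moore}

\begin{lemma}\label{L-unique}
Suppose that $\htop(X)<\infty$, and that either $\Gamma\curvearrowright(X,\mu_X)$ has CPE or $\Delta^2(X)$ is dense. Then $\mu_X$ is the only invariant measure of maximal entropy.
\end{lemma}
\begin{proof}
The first case is \cite[Theorem 8.6]{CL}. The second reduces to it by \cite[Theorem 1.3]{Hayes}, but here is a direct argument. Let $\nu$ have maximal entropy, and let $w\in\Delta^2(X)$. Take $x$ with law $\nu$ and independent $q$-sparse signs $\varepsilon$, and put $y=x+\sum_s\varepsilon_ss^{-1}w$. The process $(y,\varepsilon)$ is isomorphic to $(x,\varepsilon)$, so its entropy is $\htop(X)+H(\varepsilon_e)$.

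For a finite Borel partition $\cQ$ of $X$, the dynamical entropy of the observable $(\cQ(y),\varepsilon_e)$ is at most $\htop(X)+H(\varepsilon_e\mid\cQ(y))$. Letting $\cQ$ increase to the Borel $\sigma$-algebra, we get $H(\varepsilon_e)\le H(\varepsilon_e\mid y)$. So $y$ is independent of $\varepsilon_e$. Comparing the cases $\varepsilon_e=0$ and $\varepsilon_e=1$, we see that the law of $x+\sum_{s\ne e}\varepsilon_ss^{-1}w$ is invariant under translation by $w$. By Lemma~\ref{L-random} this law tends to $\nu$ as $q\to0$. Thus $\nu$ is invariant under a dense group of translations, and $\nu=\mu_X$.
\end{proof}

\begin{proposition}\label{P-drop}
Let $Y$ be $h$-expansive. If a continuous equivariant map $T:X\to Y$ is not $2$-pre-injective, then $h_{T_*\mu_X}(Y)<\htop(X)$.
\end{proposition}
\begin{proof}
Write $\mu=\mu_X$. By Theorem~\ref{T-local} there are a nonzero $w\in\Delta^2(X)$, an open subgroup $W$, and a coset $C$ of $W$ on which $\partial_wT=0$. Let $\chi:X\to\{-1,0,1\}$ be $1$ on $C$, be $-1$ on $(C+w)\setminus C$, and be $0$ elsewhere. It is constant on the cosets of $W$. The map $\tau(x)=x+\chi(x)w$ either translates $C$ onto itself or exchanges $C$ with $C+w$. So it preserves $\mu$, and $T\tau=T$. The same is true of
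$$\tau_s=s^{-1}\tau s:\ x\mapsto x+\chi(sx)s^{-1}w.$$

Choose $\varphi\in\widehat X$ with $\gamma:=|\varphi(w)|>0$. Choose a finite symmetric $K\ni e$ such that
$$sw\in W\ \text{ for all }s\notin K,\qquad\sum_{s\notin K}|\varphi(sw)|^2\le(\gamma/8)^2.$$
Let $\cP$ be the pullback under $\varphi$ of a finite partition of $\Tb$ into arcs of length at most $\gamma/8$.

Let $F$ be finite, and let $A\subseteq F$ be $K$-separated with $|A|\ge|F|/|K|$. Take $x$ with law $\mu$ and an independent $a$ uniform on $\{0,1\}^A$, and put
$$x'=x+\sum_{s\in A}a_s\chi(sx)s^{-1}w.$$
For distinct $s,t\in A$ we have $st^{-1}w\in W$, so applying $\tau_t$ does not change the function $\chi(s\,\cdot)$. Hence $x'$ is the image of $x$ under the composition of the $\tau_s$ with $a_s=1$. Consequently $x'$ has law $\mu$, and $Tx'=Tx$.

Condition on $x$, and let $s\in A$ satisfy $\chi(sx)\ne0$. Lifting the terms $\varphi(st^{-1}w)$ to $[-1/2,1/2)$, we can write
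$$\varphi(sx')=\theta\pm a_s\varphi(w)+R.$$
Here $\theta\in\Tb$ and the sign are constants, and $R$ is a real variable independent of $a_s$, with mean $0$ and variance at most $(\gamma/8)^2/4$. So $|R|\le\gamma/8$ with probability at least $3/4$.

Consider the event that the arc containing $\varphi(sx')$ has a point within $\gamma/8$ of $\theta$. When $|R|\le\gamma/8$, it occurs if $a_s=0$ and fails if $a_s=1$. By (I2), the information between $a_s$ and $\cP(sx')$ is at least $1/8$. Summing over $s$ by (I1) and integrating over $x$, we obtain
$$H(\cP^F(x')\mid x)\ge|A|\mu(C)/8\ge c|F|,\qquad c=\frac{\mu(C)}{8|K|}.$$

Let $\cQ$ be a finite Borel partition of $Y$. Since $\cQ^F(Tx')$ is a function of $x$,
$$H_\mu(\cP^F\vee T^{-1}\cQ^F)\ge H_{T_*\mu}(\cQ^F)+c|F|.$$
Thus $\htop(X)\ge h_{T_*\mu}(Y)+c$, and $h_{T_*\mu}(Y)$ is finite by Lemma~\ref{L-Bowen}.
\end{proof}

\begin{theorem}\label{T-Moore}
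Suppose that $Y$ is $h$-expansive, that $\htop(X)=\htop(Y)$, and that either $\Gamma\curvearrowright(X,\mu_X)$ has CPE or $\Delta^2(X)$ is dense. Then every surjective continuous equivariant map $T:X\to Y$ satisfies $T_*\mu_X=\mu_Y$ and is $2$-pre-injective.
\end{theorem}
\begin{proof}
For the first assertion we argue as in \cite[Lemma 4.1]{Li19}. By amenability, $\mu_Y=T_*\nu$ for some invariant measure $\nu$. Then $h_\nu(X)\ge h_{\mu_Y}(Y)=\htop(X)$, which is finite by Lemma~\ref{L-Bowen}. So $\nu=\mu_X$ by Lemma~\ref{L-unique}. Now $h_{T_*\mu_X}(Y)=\htop(X)$, and Proposition~\ref{P-drop} gives the second assertion.
\end{proof}

Theorem~\ref{T-Moore1} is the case $X=Y$. In Theorem~\ref{T-main}, the implications (1)$\Rightarrow$(2) and (1)$\Rightarrow$(3) come from Theorem~\ref{T-Moore}, and (5)$\Rightarrow$(1) comes from Theorem~\ref{T-Myhill}. The implications (3)$\Rightarrow$(4)$\Rightarrow$(5) are trivial, and (2)$\Rightarrow$(1) holds because $\mu_X$ has full support.

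\section{Harmonic models}\label{S-harmonic}

Let $f\in\Zb\Gamma$ be well-balanced. By the maximum principle, $v\mapsto fv$ is injective on $c_0(\Gamma)$. In particular $X_f$ is $h$-expansive, by Lemma~\ref{L-fp}. On $\ell^2(\Gamma)$, left convolution by $f$ is a positive operator with
$$\langle fv,v\rangle=\frac12\sum_{s\ne e}|f_s|\,\|(1-s)v\|_2^2.$$
Since the support of $f$ generates $\Gamma$, for each $s\in\Gamma$ there is a constant $C_s$ with
\begin{equation}\label{E-energy}
\|(1-s)v\|_2\le C_s\|f^{1/2}v\|_2\quad\text{for all }v\in\ell^2(\Gamma).
\end{equation}

\begin{lemma}\label{L-harmonic}
Suppose that $\Gamma$ is not virtually cyclic. Then $\Delta^2(X_f)$ is dense. Moreover, there is an infinite subgroup $\Lambda$ of $\Gamma$ such that $(1-s)(1-t)w\in\Delta^2(X_f)$ for all $s,t\in\Lambda$ and $w\in\Delta(X_f)$.
\end{lemma}
\begin{proof}
First suppose that $\Gamma$ is not virtually $\Zb^2$. By Varopoulos's theorem \cite[Theorem 3.24]{Woess}, the random walk with step distribution $\lambda=1-f/f_e$ is transient. Since $(\lambda^n)_s\le(\lambda^{2\lfloor n/2\rfloor})_e$, the Green function $\omega=f_e^{-1}\sum_{n\ge0}\lambda^n$ converges uniformly. So $\omega=\omega^*\in c_0(\Gamma)$ and $f\omega=\omega f=1$.

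As $r\downarrow0$, the inverses $\omega^{(r)}=(f+r)^{-1}\in\ell^1(\Gamma)$ increase pointwise to $\omega$, and $\langle f\omega^{(r)},\omega^{(r)}\rangle\le\omega^{(r)}_e\le\omega_e$. By \eqref{E-energy} and Fatou's lemma, $(1-s)\omega\in\ell^2(\Gamma)$ for all $s$. Taking adjoints, we get $\omega g\in\ell^2(\Gamma)$ for every $g\in\Zb\Gamma$ whose coefficients sum to zero.

Every $w\in\Delta(X_f)$ equals $\pi(\omega g)$ for some $g\in\Zb\Gamma$, by injectivity of $f$ on $c_0(\Gamma)$. Hence $(1-t)w=\pi(\omega g(1-t^{-1}))\in\Delta^2(X_f)$, and we can take $\Lambda=\Gamma$. Suppose that the character given by $h\in\Zb\Gamma$ vanishes on $\Delta^2(X_f)$. Then $h\omega(1-s)$ is integer-valued for every $s$, so $h\omega$ is constant modulo $\Zb$. Being in $c_0(\Gamma)$, it lies in $\Zb\Gamma$, and $h=(h\omega)f\in\Zb\Gamma f$. This proves density.

Now suppose that $\Lambda=\langle a,b\rangle\cong\Zb^2$ has finite index in $\Gamma$. Each $s\in\Lambda$ has finitely many conjugates in $\Gamma$, and $(v(1-s))_t=((1-tst^{-1})v)_t$. So \eqref{E-energy} gives $\|v(1-s)\|_2\le C'_s\|f^{1/2}v\|_2$. The operator $f^{1/2}$ commutes with right convolutions. Applying the inequality twice, we get $\|v\alpha\|_2\le C_\alpha\|fv\|_2$ for $\alpha=(1-s)(1-t)$ with $s,t\in\Lambda$.

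Since $f$ is injective and self-adjoint on $\ell^2(\Gamma)$, it has dense range. Hence $fv\mapsto v\alpha$ extends to a bounded operator $S_\alpha$. Checking on the range of $f$, we find that $fS_\alpha v=v\alpha$, and then that $S_\alpha^*=S_{\alpha^*}$. If $w=\pi(v)$ with $v\in c_0(\Gamma)$ and $fv=g\in\Zb\Gamma$, then $v\alpha=S_\alpha g\in\ell^2(\Gamma)$, again by injectivity of $f$ on $c_0(\Gamma)$. This proves the second assertion.

Suppose that the character given by $h$ vanishes on $\Delta^2(X_f)$. For $t\in\Gamma$ we have $\pi(S_{\alpha^*}t)\in\Delta^2(X_f)$, so $(S_\alpha h^*)_t=\langle h^*,S_{\alpha^*}t\rangle$ is an integer. Thus $v_\alpha:=S_\alpha h^*$ lies in $\Zb\Gamma$, and $fv_\alpha=h^*\alpha$. For $\alpha=(1-a)^2$ and $\alpha'=(1-b)^2$ this gives $v_\alpha\alpha'=v_{\alpha'}\alpha$. The elements $\alpha,\alpha'$ are coprime in the factorial ring $\Zb\Lambda$, over which $\Zb\Gamma$ is a free right module. Hence $v_\alpha=v\alpha$ for some $v\in\Zb\Gamma$. Then $h^*=fv$, that is, $h\in\Zb\Gamma f$.
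\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-harmonic}]
Suppose that $\Gamma$ is not virtually cyclic. By Lemma~\ref{L-harmonic} and Theorem~\ref{T-main}, it is enough to show that a continuous equivariant $T:X_f\to X_f$ which is not pre-injective is not $2$-pre-injective.

Let $w\ne0$ be a homoclinic point such that $C=\{x:\partial_wT(x)=0\}$ is nonempty. We claim that $C$ is open. Since $s\,\partial_wT(x)\to0$ uniformly in $x$ as $s\to\infty$, the map $\partial_wT$ takes values in $\Delta(X_f)$ and is continuous for $\|\cdot\|$. A homoclinic point with small $\|\cdot\|$ has a lift $v\in c_0(\Gamma)$ with $fv=0$, so it is zero. The claim follows.

Choose a homoclinic point $z\in C$. For all but finitely many $t\in\Lambda$, both $x=z+tz$ and $t^{-1}x$ lie in $C$, and $tw\ne w$. Then $T(x+w)=T(x)=T(x+tw)$. So $T$ identifies two points whose difference is the nonzero homoclinic point $(1-t)w$. Repeating the argument, we find that $T$ identifies two points whose difference is a nonzero point $(1-s)(1-t)w$ with $s,t\in\Lambda$. This point lies in $\Delta^2(X_f)$, as required.

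Suppose now that $\Gamma$ is virtually cyclic. Take an infinite cyclic normal subgroup $\langle t\rangle$ of finite index. Then $g=(1-t)(1-t^{-1})$ is central in $\Zb\Gamma$, so it defines an equivariant endomorphism $T$ of $X_f$. A homoclinic point fixed by $t$ is zero, so $T$ is pre-injective. The dual of $T$ is multiplication by $g$ on $M=\Zb\Gamma/\Zb\Gamma f$.

The space $M\otimes\Qb$ is the cokernel of an injective endomorphism of a free $\Qb[t^{\pm1}]$-module of finite rank, so it is finite-dimensional. The sum of coefficients is a nonzero functional on it which kills the image of $g$. Hence $g$ is not surjective on $M\otimes\Qb$, and so it is not injective there or on $M$. Thus $T$ is not surjective.
\end{proof}

\section{Sharpness}\label{S-sharp}

When $\Gamma$ is free abelian of finite rank, we write $R=\Zb\Gamma$. We shall use the following observation, in the spirit of \cite{LSV}.

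\begin{lemma}\label{L-dense}
Let $f\ne0$ and $g$ be coprime in $R$. If $g=f\omega$ with $\omega\in\ell^1(\Gamma)$, then $\Delta^1(X_f)$ is dense.
\end{lemma}
\begin{proof}
If the character given by $h$ vanishes on the orbit of $\pi(\omega)$, then $h\omega\in R$. So $f$ divides $hg$, and hence $h$.
\end{proof}

\subsection{The range of $p$}

The examples here come from $\ell^p$ zero divisors, whose existence for $p>2$ is known from \cite{Puls}.

\begin{proof}[Proof of Theorem~\ref{T-sharp}(1)]
Choose an even $k$ with $k(1-2/p)>3$. Let $g=\sum_{j=1}^k(u_j+u_j^{-1})\in\Zb[\Zb^k]$, where $u_1,\dots,u_k$ are the standard generators. For real $t$, the convolution exponential $e^{itg}$ has $\ell^2$-norm $1$. Its coefficient at $n\in\Zb^k$ is the product $\prod_ji^{n_j}J_{n_j}(2t)$ of Bessel functions, which is $O(|t|^{-k/3})$ uniformly in $n$ by van der Corput's lemma. Hence its $\ell^p$-norm is $O(|t|^{-k(1-2/p)/3})$, and $\sigma=\int_\Rb e^{itg}\,dt$ converges in $\ell^p$. The function $\sigma$ is real, $g\sigma=0$, and $\sigma_0=\int_\Rb J_0(2t)^k\,dt>0$.

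Let $\Gamma=\Zb^k\times\Zb^k$, let $g_1,g_2$ be the copies of $g$ in the two factors, and put $f=g_1^2+g_2^2$. Then $f$ and $g_1$ are coprime, and $X_f$ is $h$-expansive by Lemma~\ref{L-fp}. The function $(a,b)\mapsto a^N/(a^2+b^2)$ is of class $C^{N-3}$ on $\Rb^2$. So for large $N$ the quotient $g_1^N/f$, viewed on the dual torus, has an absolutely convergent Fourier series. By Lemma~\ref{L-dense}, $\Delta^1(X_f)$ is dense.

Let $T$ be the endomorphism of $X_f$ given by $g_1$. Its dual is injective by coprimality, so $T$ is surjective. Both $g_1$ and $g_2$ annihilate $\sigma\otimes\sigma$. So for small $c>0$, the point $w=\pi(c\,\sigma\otimes\sigma)$ is a nonzero element of $\Delta^p(X_f)\cap\ker T$. Thus the $p$-Moore property fails.

Let $X_0$ be the closed invariant subgroup generated by $w$. The addition formula gives $\htop(\ker T)=0$, so $X_0^{\Nb}$ has entropy zero and is $h$-expansive. Its $p$-homoclinic group is dense. The map $(x_1,x_2,\dots)\mapsto(0,x_1,x_2,\dots)$ is injective and not surjective.
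\end{proof}

\subsection{Finite entropy}

\begin{proof}[Proof of Theorem~\ref{T-sharp}(2)]
Let $\Gamma=(\Zb/2\Zb)\wr\Zb$, with lamp generators $a_i$ and shift $\tau$, so that $\tau a_i\tau^{-1}=a_{i+1}$. For $n\ge0$ put $L_n=\langle a_1,\dots,a_n\rangle$ and
$$X_n=\{x\in(\Zb/3\Zb)^\Gamma:\ x_{st}=x_t\text{ for all }s\in L_n,\ t\in\Gamma\}.$$
The values of $x\in X_n$ on different cosets $L_nt$ are unconstrained. So $X_n$ has entropy $2^{-n}\log3$, has weak specification, and has dense finitely supported points. Therefore $X=\prod_{n\ge0}X_n$ has finite entropy and weak specification. The group $\Delta^1(X)=\Delta(X)$ consists of the sequences of finitely supported points, and is dense.

\emph{The Moore property fails.} Let $w_n\in X_n$ be the indicator function of $L_n\cup L_n\tau^{n+1}$. An element fixing $w_n$ has finite order, so it lies in the lamp group and preserves each of the two cosets. Hence it belongs to $L_n\cap\tau^{-n-1}L_n\tau^{n+1}=\{e\}$. Since $sw_{n+1}\to0$, there is a clopen set $C_n\subseteq X_{n+1}$ containing $w_{n+1}$, but neither $0$ nor any $sw_{n+1}$ with $s\ne e$. The locally finite sum
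$$\phi_n(x)=\sum_{s\in\Gamma}1_{C_n}(sx)\,s^{-1}w_n$$
defines a continuous equivariant map $X_{n+1}\to X_n$ with $\phi_n(0)=0$ and $\phi_n(w_{n+1})=w_n$.

Define $T(x)_n=x_n-\phi_n(x_{n+1})$. Any finite number of coordinates of $T(x)$ can be prescribed, by solving from the top index downwards. So $T$ is surjective by compactness. But $T((w_n)_n)=0=T(0)$.

\emph{The Myhill property fails.} For $n\ge1$, let $\psi_n:X_0\to X_n$ be left convolution by
$$(1+a_1)\cdots(1+a_n)(1-a_{n+1})\tau^{-n}=\tau^{-n}(1+a_{n+1})\cdots(1+a_{2n})(1-a_{2n+1}).$$
Let $x\ne0$ be finitely supported. For large $n$, the points of its support lie in distinct right cosets of $\langle a_{n+1},\dots,a_{2n+1}\rangle$, so $\psi_n(x)\ne0$. Define an equivariant endomorphism of $X$ by
$$T(x)_0=x_1,\qquad T(x)_n=x_{n+1}+\psi_n(x_0)\quad(n\ge1).$$
It is not surjective, because $X_1\ne X_0$. Left convolution by $a_{n+1}$ fixes $x_{n+1}$ and negates $\psi_n(x_0)$. So $Tx=0$ forces $x_n=0$ and $\psi_n(x_0)=0$ for all $n\ge1$. If $x$ is homoclinic, this gives $x_0=0$. Thus $T$ is pre-injective.
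\end{proof}

The kernel of the last map is a group shift with positive entropy and no nonzero homoclinic point. Such shifts were first constructed by Meyerovitch \cite{Mey}.

\subsection{Actions of $\Zb^d$}

Let $\Gamma=\Zb^d$. Call a prime ideal $\fp$ of $R$ \emph{good} if $\fp=fR$ with $f\ne0$ and $f\ell^1(\Gamma)$ meets $R\setminus\fp$. This is the atorality of \cite{LSV}, on whose arguments the next lemma is modelled.

\begin{lemma}\label{L-good}
Let $M=\widehat X$ be a finitely generated torsion $R$-module.
\begin{enumerate}
\item If all associated primes of $M$ are good, then $\Delta^1(X)$ is dense.
\item If no prime containing the annihilator of $M$ is good, then $\Delta^1(X)=\{0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The module $M$ embeds in the sum of its localizations at its associated primes. These are torsion modules over discrete valuation rings. Clearing denominators, we embed $M$ in a finite sum of modules $R/f^kR$ with $fR$ good. If $g=f\omega\in R\setminus fR$ with $\omega\in\ell^1(\Gamma)$, then $g^k=f^k\omega^k$. So $X$ is a quotient of a finite product of actions to which Lemma~\ref{L-dense} applies.

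(2) Using a prime filtration, we may assume that $M=R/\fp$ with $\fp$ nonzero and not good. A nonzero point of $\Delta^1(X)$ gives $v\in\ell^1(\Gamma)\setminus R$ with $\fp v\subseteq R$. Choose an irreducible $f\in\fp$. Multiplication by $f$ is injective on $\ell^1(\Gamma)$, by the Fourier transform, so $fv\notin fR$. For $f'\in\fp$ we have $f'(fv)=f(f'v)\in fR$, whence $f'\in fR$. So $\fp=fR$ is good, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-sharp}(3)]
Since $R$ is Noetherian, sufficiency follows from Lemma~\ref{L-fp} and Theorem~\ref{T-main}. Conversely, suppose that $X$ has the $1$-Moore and $1$-Myhill properties, and put $M=\widehat X$.

Suppose that $M$ is not torsion. Choose a prime number $\ell$ lying in no associated prime of $M$, so that $x\mapsto\ell x$ is surjective on $X$. There is a nonzero homomorphism $M\to R$. After dividing it by a power of $\ell$, we get a nonzero homomorphism $M\to R/\ell R$. Its dual $(\Zb/\ell\Zb)^\Gamma\to X$ sends some finitely supported point to a nonzero point of $\Delta^1(X)$ killed by $\ell$. This contradicts the $1$-Moore property. So $M$ is torsion. Then $X$ embeds in a finite power of some $X_f$ with $f\ne0$, and has finite entropy.

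Suppose that $\Delta^1(X)$ is not dense. By Lemma~\ref{L-good}(1), some associated prime $\fp\ne0$ is not good. Finitely many good primes contain the annihilator of $M$, and none of them contains $\fp$, as they have height one. Choose $g\in\fp$ outside all of them. Multiplication by $g$ is not injective on $M$, so its dual $T$ is not surjective. The kernel of $T$ is dual to $M/gM$, so $T$ is $1$-pre-injective by Lemma~\ref{L-good}(2). This contradicts the $1$-Myhill property.
\end{proof}

The link between Lehmer's problem and infinite products of toral automorphisms goes back to Lind \cite{Lind}. Recall that $\htop(X_f)=m(f)$ for $f\ne0$ \cite{LSW}.

\begin{proof}[Proof of Theorem~\ref{T-sharp}(4)]
Suppose that the infimum is $c>0$. Let $X$ have finite entropy and dense $\Delta^1$. By Theorem~\ref{T-main}, it is enough to prove that $X$ is $h$-expansive. The module $M=\widehat X$ is torsion, since $\Tb^\Zb$ has infinite entropy.

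If $\fp$ is an associated prime of $M$, then $\widehat{R/\fp}$ is a quotient of $X$ and has dense $\Delta^1$. By Lemma~\ref{L-good}(2), applied to $R/\fp$, some good prime contains $\fp$. As $\fp\ne0$, it is itself good, say $\fp=fR$. Then $f$ has no root on the unit circle, since every element of $R\cap f\ell^1(\Zb)$ would vanish at that root and be divisible by $f$.

Write $M$ as an increasing union of finitely generated submodules $M_n$, and put $X_n=\widehat{M_n}$. Each $M_n$ is annihilated by a polynomial with no root on the unit circle, so $X_n$ is expansive \cite[Corollary 3.2]{CL}. The quotients in a prime filtration of $M_{n+1}/M_n$ are finite, or are of the form $R/fR$ with $f$ having no root on the unit circle. By the addition formula, $\htop(X_{n+1})-\htop(X_n)$ is either $0$ or at least $\min(c,\log2)$. Hence $\htop(X_n)=\htop(X)$ for some $n$, and the kernel of $X\to X_n$ has entropy zero. Since $X_n$ is expansive, this kernel contains $B_\kappa(X)$ for small $\kappa$.

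Conversely, suppose that the infimum is $0$. Choose polynomials $f_n$ in our class with $\sum_nm(f_n)<\log2$. Their leading and constant coefficients are $\pm1$. Each $m(f_n)$ is positive, and only finitely many integer polynomials have bounded degree and bounded Mahler measure. So $\deg f_n\to\infty$. Let $\omega_n\in\ell^1(\Zb)$ be the inverse of $f_n$. The action on
$$X=(\Zb/2\Zb)^\Zb\times\prod_nX_{f_n}$$
has finite entropy and dense $\Delta^1$. For $a\in(\Zb/2\Zb)^\Zb$ let $\tilde a\in\{0,1\}^\Zb$ be its lift, and define
$$T\big(a,(x_n)_n\big)=\big(0,(2x_n+\pi(\omega_n\tilde a))_n\big).$$
This map is continuous and equivariant, and is not surjective.

Suppose that the homoclinic points $(a,(x_n))$ and $(a',(x_n'))$ have the same image. Then $g=\tilde a-\tilde a'\in R$, and $x_n-x_n'=\pi(\omega_nh_n)$ for some $h_n\in R$ with $2h_n+g\in f_nR$. Modulo $2$, every $f_n$ divides $g$. Since $\deg f_n\to\infty$, we get $g\equiv0\pmod2$, and so $a=a'$. Then $2h_n\in f_nR$, whence $h_n\in f_nR$ and $x_n=x_n'$. Thus $T$ is pre-injective.
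\end{proof}

\end{document}
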